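\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Val}{Val}

\title{A Direct Proof of the Fundamental Theorem of\\ Tropical Differential Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an uncountable algebraically closed field of characteristic zero, and let $G$ be a differential ideal of $K[[t]]\{x_1,\ldots,x_n\}$. A theorem of Aroca, Garay and Toghani identifies the supports of the power series solutions of $G$ with the solutions of its tropicalization: $\trop(\Sol(G))=\Sol(\trop(G))$.

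We give a short, self-contained proof. A tropical solution $S$ turns $G$ into a proper ideal of a ring of Laurent polynomials, and any maximal ideal containing it supplies the Taylor coefficients of a solution with support $S$. No basis theorem, approximation theorem, constructible sets or ultrapowers are needed.
\end{abstract}

\textbf{Key words:} Differential algebra, Tropical geometry, Power series solutions, Nullstellensatz.

\section{Introduction}

The fundamental theorem of tropical algebraic geometry goes back to Einsiedler, Kapranov and Lind \cite{EKL} and to Speyer and Sturmfels \cite{SS}. Grigoriev \cite{Gri} introduced tropical differential equations and asked for a differential counterpart: is every solution of the tropicalization of a differential ideal the support of a power series solution? Aroca, Garay and Toghani \cite[Theorem 8.1]{AGT} proved that it is, over any uncountable algebraically closed field $K$ of characteristic zero. Over countable fields the statement can fail \cite{ABF}.

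The proof in \cite{AGT} has three stages. The Ritt--Raudenbush basis theorem replaces the ideal by a finite system. An approximation theorem, obtained from Chevalley's theorem and an inverse limit of constructible sets, shows that if no solution has support $S$, then some truncation of this system already excludes $S$. Hilbert's Nullstellensatz, applied to that truncation, then produces a tropical equation that $S$ violates.

The later proofs known to us also pass through an approximation theorem. Falkensteiner, Garay-L\'opez, Haiech, Noordman, Toghani and Boulier \cite[Section 6]{FGH}, who treat partial differential equations as well, prove it with an ultrapower, following Denef and Lipshitz \cite[Theorem 2.10]{DL}. Boulier, Falkensteiner, Noordman and Le\'on S\'anchez \cite{BFNL} improve it in order to weaken the hypothesis on $K$. Gallinaro and Mereta \cite{GM} use model theory to obtain a version for nontrivially valued fields.

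Here we show that the three stages can be bypassed. In every element of the ideal, we set to zero both $t$ and the variables not indexed by $S$. The terms that survive are exactly those of tropical value zero. Hence, if $S$ is a tropical solution, the resulting ideal contains no monomial. It therefore has a zero with no vanishing coordinate, and this zero is the list of Taylor coefficients of the required solution. The tools are the existence of maximal ideals, a dimension count and Taylor's formula.

The individual ingredients are known. Terms of tropical value zero are singled out at the end of the proof in \cite{AGT}, and Taylor's formula plays the same role there as here. Monomial-free initial ideals were studied by Hu and Gao \cite{HG} and by Fink and Toghani \cite{FT}; the latter derive their characterization of tropical solutions from the proof in \cite{AGT}. Lemma \ref{point} is a case of Lang's Nullstellensatz in infinitely many variables \cite{Lang}, and we include its classical proof by counting dimensions (compare \cite{Ami}). The closest earlier argument is that of \cite{FGH}, which applies this count to essentially the same ring as we do. There the ring is shown to be nonzero by solving every truncated system and assembling the solutions in an ultrapower. Our contribution is to read this fact directly from the tropical hypothesis, by working with the whole ideal. The finite subsystem, the truncations, the ultrapower and the separate appeal to Hilbert's Nullstellensatz then all disappear.

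Sections \ref{dag} and \ref{tropicalization} fix the notation and prove the easy inclusion. The opposite inclusion is proved in Sections \ref{torus} and \ref{main}. No result from the references is assumed.

\section{Differential algebraic geometry over formal power series}\label{dag}

Throughout, $K$ is an uncountable algebraically closed field of characteristic zero, and $R=K[[t]]$ carries the derivation $d=d/dt$. We write $\psi|_{t=0}$ for the constant term of $\psi\in R$. Taylor's formula reads
\begin{equation}\label{taylor}
\psi=\sum_{k\geq0}\frac{(d^k\psi)|_{t=0}}{k!}\,t^k .
\end{equation}

The \textbf{ring of differential polynomials} $R\{x_1,\ldots,x_n\}$ is the polynomial ring $R[x_{ij}:1\leq i\leq n,\ j\geq0]$, with $d$ extended by $dx_{ij}=x_{i,j+1}$. Each of its elements is a finite sum
\begin{equation}\label{poly}
P=\sum_{M\in\Lambda}\psi_ME_M,\qquad E_M=\prod_{i,j}x_{ij}^{M_{ij}},
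\end{equation}
with nonzero coefficients $\psi_M\in R$ and pairwise distinct \textbf{monomials} $E_M$. The empty product $1$ counts as a monomial. An ideal $G$ with $d(G)\subset G$ is a \textbf{differential ideal}.

For $\varphi=(\varphi_1,\ldots,\varphi_n)\in R^n$, the series $P(\varphi)$ results from $P$ by putting $d^j\varphi_i$ in place of $x_{ij}$. The identity
\begin{equation}\label{chain}
d(P(\varphi))=(dP)(\varphi)
\end{equation}
is clear for $P\in R$ and for $P=x_{ij}$. It is preserved by sums and products, so it holds for all $P$. The set of \textbf{solutions} of $G$ is
\[
\Sol(G):=\{\varphi\in R^n : P(\varphi)=0\text{ for all }P\in G\}.
\]

\section{Tropicalization of series and of differential polynomials}\label{tropicalization}

The definitions in this section are those of \cite{Gri,AGT}. We use the convention $\min\emptyset=\infty$.

A series $\psi=\sum_s c_st^s$ has \textbf{support} $\Supp(\psi):=\{s:c_s\neq0\}$ and \textbf{valuation} $\val(\psi):=\min\Supp(\psi)$. The \textbf{tropicalization} of $\varphi\in R^n$ is
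\[
\trop(\varphi):=(\Supp(\varphi_1),\ldots,\Supp(\varphi_n)).
\]
For $T\subset\N$ and $j\geq 0$, put
\[
\Val_T(j):=\min\{s-j : s\in T,\ s\geq j\}.
\]
This value is nonnegative, and it is zero exactly when $j\in T$.

Let $P$ be as in \eqref{poly}, and let $S=(S_1,\ldots,S_n)$ be a tuple of subsets of $\N$. The \textbf{tropical value} at $S$ of the term $\psi_ME_M$ is
\begin{equation}\label{weight}
w_M(S):=\val(\psi_M)+\sum_{i,j\,:\,M_{ij}>0}M_{ij}\Val_{S_i}(j)\ \in\ \N\cup\{\infty\}.
\end{equation}
The \textbf{tropicalization} of $P$ is the min-plus polynomial $\trop(P):=\bigoplus_{M\in\Lambda}\val(\psi_M)\odot x^{\odot M}$, whose value at $S$ is $\min_{M\in\Lambda}w_M(S)$.

\begin{definition}
The tuple $S$ is a \textbf{solution} of $\trop(P)$ if $\min_{M\in\Lambda}w_M(S)$ is infinite or is attained by at least two indices $M$. For a differential ideal $G$, we denote by $\Sol(\trop(G))$ the set of tuples that are solutions of $\trop(P)$ for all $P\in G$.
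\end{definition}

The easy inclusion has the usual proof, as in \cite[Proposition 5.2]{AGT}.

\begin{proposition}\label{easy}
If $P(\varphi)=0$, then $S=\trop(\varphi)$ is a solution of $\trop(P)$.
\end{proposition}

\begin{proof}
In characteristic zero we have $\val(d^j\varphi_i)=\Val_{S_i}(j)$, so the series $\psi_ME_M(\varphi)$ has valuation $w_M(S)$. If the least of these valuations were finite and attained only once, it would be the valuation of their sum $P(\varphi)=0$, which is absurd.
\end{proof}

\section{Restriction to a torus}\label{torus}

Fix a tuple $S=(S_1,\ldots,S_n)$ of subsets of $\N$, and let
\[
A_S:=K[x_{ij}:1\leq i\leq n,\ j\in S_i].
\]
Setting $t=0$, and $x_{ij}=0$ for $j\notin S_i$, defines a surjective ring homomorphism
\[
\rho_S:R\{x_1,\ldots,x_n\}\longrightarrow A_S .
\]
Being surjective, $\rho_S$ maps ideals onto ideals.

\begin{lemma}\label{free}
If $S$ is a solution of $\trop(P)$, then $\rho_S(P)$ is not a monomial.
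\end{lemma}

\begin{proof}
A term $\psi_ME_M$ has nonzero image under $\rho_S$ exactly when $\val(\psi_M)=0$ and $j\in S_i$ for every variable $x_{ij}$ occurring in $E_M$. By \eqref{weight}, this means that $w_M(S)=0$. Thus
\[
\rho_S(P)=\sum_{M\,:\,w_M(S)=0}\psi_M|_{t=0}\,E_M ,
\]
a sum of distinct monomials with nonzero coefficients. If it had exactly one term, then $\min_Mw_M(S)$ would be $0$ and would be attained only once.
\end{proof}

\begin{example}
Take $n=1$ and let $G$ be the differential ideal generated by $P=tx_{11}-2x_{10}$. Then $d^kP=tx_{1,k+1}+(k-2)x_{1k}$. If $S_1$ contains some $k\neq2$, then $\rho_S$ sends $d^kP/(k-2)\in G$ to the monomial $x_{1k}$. So the only possible tropical solutions are $\emptyset$ and $\{2\}$, and these are the supports of the solutions $ct^2$, $c\in K$.
\end{example}

The next lemma is the only place where we use that $K$ is uncountable and algebraically closed.

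\begin{lemma}\label{point}
If an ideal $I\subset A_S$ contains no monomial, then its elements have a common zero $a=(a_{ij})_{1\leq i\leq n,\,j\in S_i}$ with all coordinates in $K^*$.
\end{lemma}

\begin{proof}
Let $L:=K[x_{ij}^{\pm1}:1\leq i\leq n,\ j\in S_i]$. The ideal $IL$ consists of the fractions $f/E$ with $f\in I$ and $E$ a monomial of $A_S$, so $1\notin IL$. Choose a maximal ideal $\mathfrak m\supset IL$. The field $F:=L/\mathfrak m$ is spanned over $K$ by the classes of the Laurent monomials, so its dimension is at most countable.

We claim that $F=K$. Suppose that $z\in F\setminus K$. The uncountably many elements $1/(z-c)$, $c\in K$, must be linearly dependent over $K$, say
\[
\sum_{k=1}^r\frac{\lambda_k}{z-c_k}=0
\]
with $r\geq1$, distinct $c_k\in K$, and $\lambda_k\in K^*$. Then $z$ is a root of $q(X):=\sum_k\lambda_k\prod_{l\neq k}(X-c_l)$, and $q\neq0$ because $q(c_1)\neq0$. As $K$ is algebraically closed, $z\in K$, a contradiction.

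Let $a_{ij}\in F=K$ be the class of $x_{ij}$. It is nonzero because $x_{ij}$ is a unit of $L$. For $f\in I$, the value $f(a)$ is the class of $f$, which is zero.
\end{proof}

\section{The fundamental theorem}\label{main}

\begin{theorem}[Aroca, Garay and Toghani]\label{ft}
Let $K$ be an uncountable algebraically closed field of characteristic zero. Every differential ideal $G\subset K[[t]]\{x_1,\ldots,x_n\}$ satisfies
\[
\Sol(\trop(G))=\trop(\Sol(G)).
\]
\end{theorem}

\begin{proof}
Proposition \ref{easy} gives $\trop(\Sol(G))\subset\Sol(\trop(G))$.

Conversely, let $S\in\Sol(\trop(G))$. By Lemma \ref{free}, the ideal $\rho_S(G)$ contains no monomial. By Lemma \ref{point}, it has a zero $a$ with all coordinates in $K^*$. Define $\varphi\in R^n$ by
\[
\varphi_i:=\sum_{j\in S_i}\frac{a_{ij}}{j!}\,t^j ,
\]
so that $\trop(\varphi)=S$. The constant term of $d^j\varphi_i$ is $a_{ij}$ if $j\in S_i$, and $0$ otherwise. Since taking constant terms is a ring homomorphism, every differential polynomial $Q$ satisfies
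\[
Q(\varphi)|_{t=0}=\rho_S(Q)(a).
\]
Now let $P\in G$. For each $k\geq0$ we have $d^kP\in G$, so \eqref{chain} gives
\[
d^k(P(\varphi))|_{t=0}=(d^kP)(\varphi)|_{t=0}=\rho_S(d^kP)(a)=0 .
\]
By \eqref{taylor}, $P(\varphi)=0$. Hence $\varphi\in\Sol(G)$ and $S\in\trop(\Sol(G))$.
\end{proof}

\begin{remark}
The same argument lifts tropical solutions of partial differential ideals in $K[[t_1,\ldots,t_m]]\{x_1,\ldots,x_n\}$, which is the hard inclusion in the main theorem of \cite{FGH}. Read $j$ and $k$ as multi-indices. In \cite[Section 5]{FGH}, the tropical value of $\psi_ME_M$ is the vertex set of the Newton polyhedron of the Minkowski sum
\[
W_M:=\Supp(\psi_M)+\sum_{i,j\,:\,M_{ij}>0}M_{ij}\bigl((S_i-j)\cap\N^m\bigr),
\]
and $S$ solves $\trop(P)$ when each vertex of the Newton polyhedron of $\bigcup_MW_M$ lies in the values of two different terms. The origin is a vertex of the Newton polyhedron of a subset of $\N^m$ exactly when it belongs to that subset, and $0\in W_M$ exactly when $\rho_S(\psi_ME_M)\neq0$. So Lemma \ref{free} remains true. Lemma \ref{point} and the construction of $\varphi$ need no change.
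\end{remark}

\end{document}
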